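\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\En}{\mathsf{E}}

\title{Graphs in pseudo-surfaces and polyhedral maps\\ without splitting cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove Zha's conjecture that every graph embedded with face-width at least three in a surface of genus at least two has a non-contractible separating cycle. Our counterexamples are 3-connected and regular, have arbitrarily large genus, and can be taken to be orientable or non-orientable. We first glue the affine images of a polygon over a finite field into a pseudo-surface, which we describe as a coloured ribbon graph. We then classify the separating cycles of its dual, and show that the polygon can be chosen so that there are no pinch points.
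\end{abstract}

\section{Introduction}

\subsection{Overview}

A \emph{splitting cycle} of a graph in a surface is a cycle that separates the surface and is not contractible. Cutting along one expresses the surface as a connected sum of two simpler surfaces, so such cycles are a natural tool for induction on genus. Our purpose is to decide whether every polyhedral embedding has one.

The surface must of course contain a non-contractible separating curve, which means that its orientable or non-orientable genus is at least two. The graph must also fill the surface well enough. This is measured by the \emph{face-width} (or \emph{representativity}), the least number of times that a non-contractible closed curve meets the graph. In the early 1990s X.~Zha conjectured that face-width three suffices for a splitting cycle (see \cite{EZ,MT,ZZ}). We show that it does not.

\begin{theorem}\label{main}
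There is an absolute constant $m_0$ with the following property. For each odd $m\geq m_0$ there are infinitely many primes $p$ such that both the orientable and the non-orientable surface of Euler genus
\[ 2-2p+\frac{p(p-1)}{m} \]
contain a cellularly embedded, $2m$-regular, $3$-connected graph that has face-width at least three and no splitting cycle. In these graphs every separating cycle bounds a disc made up of consecutive faces around a single vertex.
\end{theorem}

The rest of this introduction reviews what was known and explains our strategy. Section~\ref{s.col} describes separating cycles in terms of coloured ribbon graphs. Section~\ref{s.con} contains the construction and deduces Theorem~\ref{main} from two results whose proofs are collected in Section~\ref{s.pf}.

For background on embedded graphs we refer to \cite{GT,MT}. Cycles have no repeated vertices. We write $f\ll g$, or $f=O(g)$, when $|f|\leq Cg$ for a constant $C$. Constants may depend on $m$, but on nothing else, and $o(\cdot)$ refers to $p\to\infty$ with $m$ fixed.

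\subsection{A review of the known results on splitting cycles}

The problem goes back to D.~Barnette, who conjectured in the 1980s that every triangulation of a surface of genus at least two has a splitting cycle. Triangulations have face-width at least three, so Zha's conjecture extends Barnette's. R.~B.~Richter and R.~P.~Vitray \cite{RV} showed that some fixed face-width suffices for all surfaces, and R.~Brunet, B.~Mohar and Richter \cite{BMR} showed that large face-width gives many disjoint splitting cycles. The best sufficient conditions that we know of are as follows.

\begin{center}
\begin{tabular}{|l|c|l|}
\hline
\textbf{Surface} & \textbf{Face-width} & \textbf{Source}\\ \hline
orientable, genus $\geq 2$ & $\geq 6$ & Zha and Zhao \cite{ZZ}\\ \hline
non-orientable, genus $\geq 2$ & $\geq 5$ & Zha and Zhao \cite{ZZ}\\ \hline
double torus & $\geq 4$ & Ellingham and Zha \cite{EZ}\\ \hline
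Klein bottle & $\geq 3$ & Robertson and Thomas \cite{RT}\\ \hline
\end{tabular}
\end{center}

The closest negative result is due to V.~Despr\'e and F.~Lazarus \cite{DL}. They found triangulations in which no splitting cycle divides the genus evenly, although their examples do have splitting cycles. By Theorem~\ref{main}, the least face-width that forces a splitting cycle is 4, 5 or 6 for orientable surfaces, and 4 or 5 for non-orientable ones. Our graphs are not triangulations, and we do not settle Barnette's conjecture.

\subsection{Choosing the class of embedded graphs}

Suppose that two faces meet at a vertex and lie on the same side of a separating cycle. The cycle passes through the vertex at most once, so all the faces between these two, in one of the two directions around the vertex, lie on that side too. If almost every two faces meet, then each face on a side forces further faces onto it, and we may hope that this process cannot stop until it has taken in most of the surface. We therefore look for three things.
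\begin{enumerate}[label={R\arabic*}]
\item\label{r1} A system of vertices and faces in which almost every two faces meet, and meet only once.
\item\label{r2} Enough irregularity in the system that the forcing does not stop early.
\item\label{r3} A surface in which the faces of the system are discs.
\end{enumerate}

In dual form, \ref{r1} asks for a block design whose blocks are polygons. Gluing the polygons of a design usually gives a pseudo-surface, so \ref{r1} takes us out of the class of objects demanded by \ref{r3}.

S.~Huggett and I.~Moffatt \cite{HM} met a similar difficulty with deletion and contraction. Their idea was to accept the larger class, to record pinch points and non-cellular regions by colouring the vertices and boundary components of a ribbon graph, and to read connectivity and separation from the graphs obtained by identifying each colour class. We use their description of pseudo-surfaces here, though not the polynomials for which it was devised. In this language our problem splits in two: \ref{r1} and \ref{r2} concern only the quotient graph and its polygons, while \ref{r3} concerns only the colouring. We meet \ref{r1} and \ref{r2} for a whole family of coloured ribbon graphs, and then find members of the family whose colouring is trivial.

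\section{Coloured ribbon graphs and their separating cycles}\label{s.col}

\subsection{A review of polyhedral embeddings}

Our surfaces are compact and have no boundary. A cellular embedding in a connected surface is \emph{polyhedral} if each face is bounded by a cycle of length at least three, and any two of these cycles are disjoint, or meet in one vertex, or meet in one edge and its ends. An embedding is polyhedral if and only if the graph is 3-connected and the face-width is at least three \cite[Section~5.5]{MT}.

\subsection{Colourings and duality}

A \emph{ribbon graph} is a regular neighbourhood of a cellularly embedded graph, divided into vertex discs and edge bands. Its boundary components correspond to the faces. It is \emph{vertex coloured} if its vertices have been partitioned into \emph{colour classes}, and \emph{boundary coloured} if its boundary components have. A colouring is \emph{trivial} if each class has one member.

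We need the following correspondences from \cite{HM}. (See \cite{DEE} for more recent work on duality in pseudo-surfaces.) A ribbon graph $\K$ with vertex colouring $\V$ describes a graph cellularly embedded in a pseudo-surface: cap the boundary components with discs, and identify the vertices in each class to a point. The graph so obtained is denoted $\K/\V$. A boundary coloured ribbon graph describes a graph embedded in a surface: cap the boundary components, and join the caps in each class by handles to make one region. Duality exchanges the two kinds of colouring. Thus $\K^*$ describes a graph $G$ in a surface $\Sigma$, and we have the following dictionary.

\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{In $\K$} & \textbf{In $G\subset\Sigma$}\\ \hline
vertices of $\K/\V$ & regions\\ \hline
edges & edges\\ \hline
boundary components & vertices\\ \hline
$\V$ is trivial & the embedding is cellular\\ \hline
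\end{tabular}
\end{center}

\subsection{Convex sets}

Suppose that $\K/\V$ is connected, so that $\Sigma$ is connected, and that each boundary component of $\K$ traces a cycle of $\K/\V$. We call these cycles \emph{polygons}. A polygon lists, in cyclic order, the regions around a vertex of $G$.

\begin{definition}
Let $S$ be a set of vertices of $\K/\V$. The \emph{trace} of $S$ on a polygon is the set of vertices of that polygon that are in $S$. We say $S$ is \emph{convex} if each trace consists of consecutive vertices of its polygon (possibly none or all of them).
\end{definition}

\begin{lemma}\label{side}
Let $C$ be a separating cycle of $G\subset\Sigma$, and let $S$ be the set of regions in one of the two components of $\Sigma\setminus C$. Then $S$ is convex and induces a connected subgraph of $\K/\V$.
\end{lemma}

\begin{proof}
An edge of $G$ is in $C$ exactly when one of the regions beside it is in $S$ and the other is not. At most two edges of $C$ meet a vertex of $G$, so membership of $S$ changes at most twice around each polygon. The component is a connected open subset of $\Sigma$, and stays connected when the vertices of $G$ are removed from it. Hence any two of its regions are joined by a path in it that meets $G$ only by crossing edges.
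\end{proof}

\section{Constructing the embedded graphs}\label{s.con}

Fix an odd integer $m\geq 9$ and put $M=m(m-1)$. From now on $p$ is a prime of the form $Mn+1$ with $n$ odd, and $B$ is the subgroup of $\F_p^{\times}$ of order $n$. It has $M$ cosets, and $-1\notin B$.

\subsection{Pairing the sides of a polygon}\label{s.pair}

Number the corners of a $2m$-gon by the elements of $\Z_{2m}$, which we call \emph{positions}, and let \emph{side} $i$ join positions $i$ and $i+1$. Let $i^X$ be the other side at the even end of side $i$, and $i^Y$ the other side at its odd end. We pair the sides by an involution $\sigma$, chosen in one of two ways.
\begin{itemize}
\item In the \emph{orientable case}, $\sigma(i)=i+m$.
\item In the \emph{non-orientable case}, $\sigma$ exchanges $0$ and $m$, and $\sigma(i)=-i$ otherwise.
\end{itemize}
In neither case is a side paired with itself or with an adjacent side.

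Suppose we glue each side $i$ to side $\sigma(i)$, even end to even end. Then the even corners fit together in a single cyclic sequence, and so do the odd corners. In the orientable case successive even corners differ by $m-1$ and successive odd corners by $m+1$, and $\gcd(m\pm1,2m)=2$. In the non-orientable case the sequences are
\[ 0,2,-2,4,-4,\dots,m-1,-(m-1) \qquad\text{and}\qquad 1,-1,3,-3,\dots,m-2,-(m-2),m. \]

\subsection{The pseudo-surface}

Given $t=(t_i)_{i\in\Z_{2m}}\in\F_p^{2m}$, put
\[ d_i=(-1)^i(t_{i+1}-t_i), \qquad Q_i=d_{i^X}\,d_{\sigma(i)}+d_{\sigma(i)^Y}\,d_i-d_i\,d_{\sigma(i)} . \]
Thus $d_i$ is the entry at the odd end of side $i$ minus the entry at its even end.

\begin{definition}\label{adm}
The tuple $t$ is \emph{admissible} if its entries are distinct and the following hold.
\begin{enumerate}[label={A\arabic*}]
\item\label{a1} The $M$ differences $t_j-t_i$ with $i\neq j$ both even lie in distinct cosets of $B$. The same holds with $i\neq j$ both odd.
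\item\label{a2} Two of the $m^2$ differences $t_j-t_i$ with $i$ even and $j$ odd lie in the same coset if and only if they are $d_h$ and $d_{\sigma(h)}$ for some $h$.
\item\label{a3} Each $Q_i/d_{\sigma(i)}$ is non-zero and lies in none of the cosets $d_hB$.
\end{enumerate}
\end{definition}

The differences in \ref{a2} occupy $m^2-m=M$ cosets, so they meet every coset. Condition \ref{a3} will be used just once, to exclude a convex 4-cycle.

Let $t$ be admissible. Let $X$ and $Y$ be disjoint copies of $\F_p$, and write $\bar u\in\F_p$ for the \emph{value} of $u\in X\cup Y$. For each $(a,b)\in\F_p\times B$ take a $2m$-gon, and label its corner in position $i$ by the element of value $a+bt_i$, taken from $X$ if $i$ is even and from $Y$ if $i$ is odd. We call $b$ the \emph{multiplier} of this polygon. The labels on a polygon are distinct.

\begin{lemma}\label{design}
Two distinct elements of $X$ lie on exactly one polygon, as do two distinct elements of $Y$. For $x\in X$ and $y\in Y$ there are three possibilities.
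\begin{enumerate}
\item If $\bar x=\bar y$, they lie on no common polygon.
\item If $\bar y-\bar x\in d_iB$, they lie on exactly two, being the ends of side $i$ in one and of side $\sigma(i)$ in the other.
\item Otherwise they lie on exactly one, and are not consecutive on it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\neq j$ be positions of the right parities for $u$ and $v$. A polygon with $u$ in position $i$ and $v$ in position $j$ exists if and only if $\bar v-\bar u\in(t_j-t_i)B$, and it is then unique. Now apply \ref{a1} and \ref{a2}.
\end{proof}

So the sides of the $pn$ polygons fall into pairs with the same labels at their ends. Glue each such pair together, respecting the labels. This gives a graph cellularly embedded in a surface, possibly disconnected, and hence a ribbon graph $\K=\K(t)$. The labels give it a vertex colouring $\V$.

By Lemma~\ref{design}, $\K/\V$ is a connected simple bipartite graph on $X\cup Y$, and its polygons are distinct induced cycles. This achieves \ref{r1}.

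\subsection{The colour classes}

Go around the cyclic sequence of even corners from Section~\ref{s.pair}. Suppose that we enter the $l$-th corner by side $i_l$ and leave it by side $j_l$, so that $i_{l+1}=\sigma(j_l)$ with indices modulo $m$. Put
\[ \gamma_X=\prod_{l=1}^{m} \frac{d_{j_l}}{d_{i_{l+1}}}, \]
and define $\gamma_Y$ in the same way from the odd corners. Each $d_i$ occurs exactly once in each product, with exponent $\pm1$. By \ref{a2}, $\gamma_X,\gamma_Y\in B$.

\begin{lemma}\label{pinch}
Each colour class in $X$ has $[B:\langle\gamma_X\rangle]$ members, and each in $Y$ has $[B:\langle\gamma_Y\rangle]$. In particular, $\V$ is trivial if $\gamma_X$ and $\gamma_Y$ each generate $B$.
\end{lemma}

\begin{proof}
Fix $x\in X$. There is one corner labelled $x$ for each choice of an even position and a multiplier. If we leave a polygon with multiplier $b$ by side $j_l$, then we enter, by side $i_{l+1}$, a polygon whose multiplier $b'$ satisfies $b'd_{i_{l+1}}=bd_{j_l}$. We first return to the same position after $m$ steps, and the multiplier has then been multiplied by $\gamma_X$. So the vertices of $\K$ labelled $x$ correspond to the cosets of $\langle\gamma_X\rangle$ in $B$. The argument for $Y$ is the same.
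\end{proof}

\subsection{The convex sets}

The next two results deal with \ref{r2} and \ref{r3} respectively. Their proofs are not topological, and we defer them to Section~\ref{s.pf}.

\begin{theorem}[Convex sets]\label{convex}
There is an absolute constant $m_0$ such that the following holds when $m\geq m_0$ and $p$ is sufficiently large. For all but $o(p^{2m})$ admissible tuples $t$, each convex set $S$ of $\K(t)/\V$ with $1\leq |S|\leq p$ either lies on a polygon or consists of two vertices with the same value.
\end{theorem}

\begin{proposition}[Existence]\label{exist}
There are a constant $c>0$ and infinitely many primes $p=Mn+1$, with $n$ odd, for which at least $cp^{2m}$ admissible tuples have $\langle\gamma_X\rangle=\langle\gamma_Y\rangle=B$. The same primes serve for both choices of $\sigma$.
\end{proposition}

\subsection{Returning to surfaces}

\begin{proof}[Proof of Theorem~\ref{main}]
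Take a large prime $p$ from Proposition~\ref{exist}. There is then an admissible $t$ that satisfies the conclusion of Theorem~\ref{convex} and, by Lemma~\ref{pinch}, has $\V$ trivial. So $\K$ is connected, and $\K^*$ describes a graph $G$ cellularly embedded in a connected surface $\Sigma$. Each vertex of $G$ has degree $2m$. Since $\K$ has $2p$ vertices, $mpn$ edges and $pn$ boundary components, $\Sigma$ has Euler genus
\[ 2-2p+(m-1)pn=2-2p+p(p-1)/m. \]

Orient each polygon by increasing position. In the orientable case, $i$ and $\sigma(i)$ have opposite parities. The two polygons at an edge therefore traverse it in opposite directions, and $\Sigma$ is orientable. Now take the non-orientable case, and suppose that $\Sigma$ has an orientation. The group of maps $z\mapsto a+bz$, with $b\in B$, acts on $\Sigma$. Its order $pn$ is odd, so it preserves the orientation. It permutes the polygons transitively and preserves positions, so the orientations of the polygons all agree with each other. But sides $1$ and $\sigma(1)=-1$ both run from $Y$ to $X$, a contradiction.

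The boundary of the face $u\in X\cup Y$ of $G$ passes once through each of the $mn$ polygons containing $u$, so it is a cycle. By Lemma~\ref{design}, two faces share at most one vertex unless they are adjacent in $\K$, in which case they share just one edge and its ends. Thus the embedding is polyhedral, so $G$ is 3-connected with face-width at least three.

Finally, let $C$ be a separating cycle. As $G$ has $2p$ faces, some component $D$ of $\Sigma\setminus C$ contains at most $p$ of them. Let $S$ be the set of these faces. By Lemma~\ref{side}, $S$ is convex and connected. Two vertices with the same value are not adjacent, so $S$ lies on a polygon $f$, and consists of consecutive faces around the vertex $f$ of $G$.

Now $D$ is the union of the open faces in $S$, the open edges that join two of them in the dual, and the vertices whose polygons lie in $S$. Recall that $f$ is an induced cycle. If $S$ is not all of $f$, it induces a path, and $D$ is a chain of open discs, each joined to the next along one edge. If $S$ is all of $f$, then $D$ is the open star of the vertex $f$. Either way $D$ is an open disc, and $C$ is contractible.
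\end{proof}

\begin{remark}
Several ingredients come from elsewhere. Conditions \ref{a1} and \ref{a2} adapt R.~M.~Wilson's cyclotomic construction of difference families \cite{Wi}. Maps built from the affine group of a finite field go back to L.~Heffter and N.~Biggs (see \cite{Bi}), and Lemma~\ref{pinch} is the usual calculation with voltages \cite{GT}. Polyhedral maps in which every two vertices share a face were studied by U.~Brehm and A.~Altshuler \cite{BA}, who call them weakly neighbourly. Apart from pairs with the same value, $\K$ has this property. In Section~\ref{s.pf}, the use of Freiman's theorem against a generic dilate follows S.~Konyagin and I.~{\L}aba \cite{KL}, and Lemma~\ref{energy} is a form of an estimate in \cite{MPRRS}.
\end{remark}

\section{Proofs for Section~\ref{s.con}}\label{s.pf}

\subsection{Admissible tuples}

We use Weil's bound \cite[Chapter~11]{IK}. Let $\chi$ be a multiplicative character of $\F_p$ of order $e>1$, with $\chi(0)=0$. If $F\in\F_p[z]$ has $s$ distinct roots in the algebraic closure and is not a constant times an $e$-th power, then $|\sum_z\chi(F(z))|\leq (s-1)\sqrt p$.

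\begin{lemma}\label{equi}
Let $F_1,\dots,F_s$ be fixed non-constant integer polynomials in $2m$ variables that are irreducible over $\Q$ and pairwise non-proportional. For any cosets $C_1,\dots,C_s$ of $B$, the number of $t\in\F_p^{2m}$ with $F_l(t)\in C_l$ for all $l$ is $(M^{-s}+o(1))p^{2m}$.
\end{lemma}

\begin{proof}
Let $\chi$ be a character of order $M$, so that its kernel is $B$. Only $O(p^{2m-1})$ tuples make some $F_l$ vanish. By orthogonality it is therefore enough to show that $\sum_t\chi\bigl(\prod_l F_l(t)^{e_l}\bigr)=o(p^{2m})$ whenever $0\leq e_l<M$ and some $e_h\neq0$.

Choose a variable $z$ that occurs in $F_h$. The product of the $F_l$ that involve $z$ is square-free, so its leading coefficient and discriminant in $z$ are non-zero polynomials in the other variables. For all but $O(p^{2m-2})$ values of those variables, neither vanishes. Then $\prod F_l^{e_l}$, as a polynomial in $z$, is zero or has a root of multiplicity $e_h$. By Weil's bound the sum over $z$ is $O(\sqrt p)$.
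\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
We apply Lemma~\ref{equi} to the forms $t_j-t_i$, one for each unordered pair of positions, and the $Q_i$. Any $2m-1$ of the forms $d_i$ are linearly independent, so in checking the hypotheses for one or two of the $Q_i$ we may treat the $d_i$ as variables.

Put $j=\sigma(i)$. Neither $i^X$ nor $j^Y$ is in $\{i,j\}$. So $Q_i$ has rank three if $i^X=j^Y$ and rank four otherwise, and it is irreducible. Its three coefficients are $1,1,-1$, and the last of these identifies $\{i,j\}$. Also $Q_i$ has the term $d_{i^X}d_j$ where $Q_j$ has $d_{i^Y}d_j$. Hence no two of the $Q_i$ are proportional.

As $-1\notin B$, the cosets fall into $M/2=\binom m2$ pairs $\{C,-C\}$. Give the unordered pairs of even positions one coset from each such pair, and do the same for the odd positions. This ensures \ref{a1}. Prescribe cosets for the mixed differences as in \ref{a2}, and then, using $M>m$, for the $Q_i$ as in \ref{a3}. By Lemma~\ref{equi} there is a constant $c>0$ such that at least $2cp^{2m}$ tuples are admissible when $p$ is large.

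Fix distinct values for all entries but $t_0$. Then $\gamma_X$ is a non-zero constant times $(t_1-t_0)^{\pm1}(t_{-1}-t_0)^{\pm1}$, so it takes each value at most twice. The same holds for $\gamma_Y$. Since $B$ has $n-\varphi(n)$ non-generators, at most $4(n-\varphi(n))p^{2m-1}$ admissible tuples fail to have $\langle\gamma_X\rangle=\langle\gamma_Y\rangle=B$. It remains to find primes for which $\varphi(n)/n\to1$.

Let $w\geq5$, and let $W$ be the product of the primes up to $w$. Since $M$ is even, the Chinese remainder theorem gives an $n_0\not\equiv1\pmod5$ such that $n_0$ and $Mn_0+1$ are both coprime to $W$. Linnik's theorem \cite[Chapter~18]{IK} says that each reduced residue class modulo $q\geq2$ contains a prime that is at most $q^{O(1)}$. So there is a prime $p=Mn+1$ with $n\equiv n_0\pmod W$ and $\log p\ll w$. Then $n>1$ and all its prime factors exceed $w$. There are $O(w/\log w)$ of them, so
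\[ 1-\frac{\varphi(n)}{n}\leq\sum_{\ell\mid n,\ \ell\text{ prime}}\frac1\ell\ll\frac1{\log w}. \]
Now let $w\to\infty$.
\end{proof}

We prove Theorem~\ref{convex} by treating three ranges of $|S|$ separately. From here on $t$ is admissible and $S$ is convex. If $u,v,w$ lie on a polygon in distinct positions $i,j,h$, then
\begin{equation}\label{three}
(t_j-t_h)\bar u+(t_h-t_i)\bar v+(t_i-t_j)\bar w=0 .
\end{equation}
Equivalently,
\begin{equation}\label{mu}
\bar u+\mu_{ijh}\,\bar v=(1+\mu_{ijh})\,\bar w, \qquad\text{where}\quad \mu_{ijh}=\frac{t_h-t_i}{t_j-t_h}\neq0 .
\end{equation}

\subsection{Small sets}

For sets of bounded size we replace $t$ by a tuple of indeterminates in which the even entries are infinitesimally close to $0$ and the odd entries to $1$.

\begin{lemma}\label{small}
Fix $k_0$. For all but $o(p^{2m})$ admissible $t$, each convex set $S$ with $1\leq|S|\leq k_0$ lies on a polygon or consists of two vertices with the same value.
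\end{lemma}

\begin{proof}
Let $T_i$, for $i\in\Z_{2m}$, be indeterminates. Consider the matrix with $k_0$ columns whose rows are all the vectors with exactly three non-zero entries, these being $T_j-T_h$, $T_h-T_i$ and $T_i-T_j$ for some distinct $i,j,h$. It does not depend on $p$. We discard the $o(p^{2m})$ tuples $t$ at which one of its non-zero minors vanishes. For the others, any set of rows has the same rank at $t$ as it has over $\Q(T)$.

We first show that $S\cap X$ lies on one polygon. By Lemma~\ref{design} we may assume that $|S\cap X|\geq3$. Let $\varepsilon$ and $s_i$, for $i\in\Z_{2m}$, be indeterminates, and work in the field $\Q(s)(\varepsilon)$. Put
\[ \tau_i=\varepsilon s_i \quad (i\text{ even}), \qquad \tau_i=1+\varepsilon s_i\quad(i\text{ odd}). \]
These elements are algebraically independent over $\Q$.

The equations \eqref{three}, for all triples of $S$ that lie on a polygon, form a linear system with one unknown for each vertex of $S$. Over $\F_p$ its solution space has dimension at least two, as it contains the constants and $u\mapsto\bar u$. By the equality of ranks, the system with $\tau$ in place of $t$ has a non-constant solution $(\xi_u)_{u\in S}$. For each polygon $f$ whose trace has at least two vertices, there are then $a_f$ and $b_f$ such that
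\[ \xi_u=a_f+b_f\tau_i \quad\text{whenever $u\in S$ has position $i$ in $f$}. \]

Subtract a constant so that $\xi$ vanishes at some vertex of $S\cap X$, and then divide by an entry of least order in $\varepsilon$. Now every $\xi_u$ lies in the ring $R$ of rational functions with no pole at $\varepsilon=0$, and one of them equals $1$. We write $\equiv$ for congruence modulo $\varepsilon R$.

A trace with at least two vertices contains consecutive vertices $x\in X$ and $y\in Y$. Then $\xi_y-\xi_x$ is $b_f$ times an element congruent to $1$, so $b_f\in R$. Any distinct $x,x'\in S\cap X$ lie on a polygon $f$, in positions $i$ and $j$ say, and $\xi_x-\xi_{x'}=\varepsilon b_f(s_i-s_j)\equiv0$. Likewise $\xi$ is constant modulo $\varepsilon$ on $S\cap Y$. Hence $\xi\equiv0$ on $S\cap X$ and $\xi\equiv1$ on $S\cap Y$, and so every $b_f\equiv1$. Let $\eta(x)\in\Q(s)$ be the value of $\xi_x/\varepsilon$ at $\varepsilon=0$. We have shown that
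\begin{equation}\label{root}
\eta(x)-\eta(x')=s_i-s_j
\end{equation}
whenever distinct $x,x'\in S\cap X$ have positions $i,j$ in their common polygon. In particular, $\eta$ is injective.

Take three vertices of $S\cap X$. The three differences \eqref{root} around this triple add to zero, so their pairs of indices form a triangle on three even positions. As $m>3$, the positions in one of these pairs do not differ by $\pm2$. By convexity, some polygon $f$ therefore contains vertices $x_-,x_0,x_+\in S\cap X$ in positions $i-2,i,i+2$.

Let $x$ be any other vertex of $S\cap X$. Let $g$ be the polygon through $x$ and $x_0$, and suppose they have positions $h$ and $j$ in $g$. Then
\[ \eta(x)-\eta(x_\pm)=s_h-s_j+s_i-s_{i\pm2}. \]
By \eqref{root}, two terms on the right must cancel for each choice of sign. We cannot have both $h=i+2$ and $h=i-2$, so $j=i$. The trace on $g$ contains an arc from $x_0$ to $x$, and so contains a vertex $u$ in position $i+2$ or $i-2$. By \eqref{root}, $\eta(u)$ is $\eta(x_+)$ or $\eta(x_-)$, so $u$ is $x_+$ or $x_-$. Thus $f$ and $g$ share two vertices of $X$, giving $g=f$. So $S\cap X$ lies on $f$.

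The same argument, with the parities exchanged, shows that $S\cap Y$ lies on one polygon. If $|S\cap X|\geq3$, the polygon through $S\cap X$ contains two vertices of $S\cap Y$ by convexity. It is therefore also the polygon through $S\cap Y$, and we are done. The case $|S\cap Y|\geq3$ is symmetric.

So suppose that $S$ has at most two vertices in each of $X$ and $Y$. If $|S|\leq2$, Lemma~\ref{design} gives the result. If $|S|=3$, the polygon through the two vertices of the same kind contains the third, by convexity. This leaves $S=\{x,x',y,y'\}$. Let $f$ be the polygon through $x,x'$ and $g$ the polygon through $y,y'$, and suppose that $f\neq g$. We may name the vertices so that the trace on $f$ is the path $x'yx$ and the trace on $g$ is the path $yxy'$. Let the edge $xy$ be side $i$ of $g$, and so side $j=\sigma(i)$ of $f$. Put $d=\bar y-\bar x$. The multipliers of $g$ and $f$ are $d/d_i$ and $d/d_j$, so
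\[ \bar y'-\bar x'=(\bar y'-\bar x)+(\bar y-\bar x')-d=\frac{d\,d_{i^X}}{d_i}+\frac{d\,d_{j^Y}}{d_j}-d=\frac{d}{d_i}\cdot\frac{Q_i}{d_j}. \]
By \ref{a3} and Lemma~\ref{design}, $x'$ and $y'$ are non-consecutive vertices of a polygon. By convexity this polygon contains $x$ or $y$, so it is $f$ or $g$. But $f$ does not contain $y'$ and $g$ does not contain $x'$, a contradiction.
\end{proof}

\subsection{Sets of intermediate size}

For $A,A'\subseteq\F_p$, the \emph{energy} $\En(A,A')$ is the number of solutions of $a_1+a_1'=a_2+a_2'$ with $a_1,a_2\in A$ and $a_1',a_2'\in A'$. Let $\mu\neq0$. The Cauchy--Schwarz inequality gives $\En(A,\mu A)\leq\En(A,A)$. It also shows that, for non-empty $U\subseteq\F_p$,
\begin{equation}\label{cs}
\En(A,\mu A)\geq \frac{|\{(a,a')\in A^2: a+\mu a'\in U\}|^2}{|U|}.
\end{equation}

A \emph{progression of rank $r$} is a set $P=\{g_0+\sum_{l=1}^r n_lg_l : 0\leq n_l<L_l\}$ with $g_1,\dots,g_r\neq0$. A sum of $h$ sets, each equal to $P$ or $-P$, has at most $h^r|P|$ elements. We use two standard results.
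\begin{itemize}
\item For each $K$ there are $r$ and $C$ with the following property. If $\En(A,A)\geq|A|^3/K$ and $0<C|A|<p$, then some progression $P$ of rank $r$ has $|P|\leq C|A|$ and $|A\cap P|\geq|A|/C$. This is the Balog--Szemer\'edi--Gowers theorem \cite[Section~2.5]{TV} followed by the Green--Ruzsa form of Freiman's theorem \cite{GR}. (The subgroup in the latter is trivial because $C|A|<p$.)
\item If $|D+Z|\leq K|Z|$ with $Z$ non-empty, then $D$ is covered by at most $K$ translates of $Z-Z$. This is Ruzsa's covering lemma \cite[Section~2.4]{TV}.
\end{itemize}

\begin{lemma}\label{medium}
There is a constant $k_0$ such that, for large $p$ and all but $o(p^{2m})$ admissible $t$, no convex set has $k_0<|S|\leq p^{0.98}$.
\end{lemma}

\begin{proof}
Let $k=|S|$ be large and at most $p^{0.98}$. Let $A$ be the set of values of the larger of $S\cap X$ and $S\cap Y$, so that $k/2\leq|A|\leq k$.

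Let $A'\subseteq A$ have $|A'|\gg k$. Any two of the corresponding vertices lie on a polygon and are not consecutive on it, so that polygon contains a third vertex of $S$. Some triple of positions arises in this way for $\gg k^2$ pairs. By \eqref{mu} and \eqref{cs},
\begin{equation}\label{big}
\En(A',\mu A')\gg k^3 \quad\text{for some } \mu=\mu_{ijh}.
\end{equation}

Taking $A'=A$ gives $\En(A,A)\gg k^3$. So there is a progression $P$ of rank $r\geq1$ with $|P|\ll k$ and $|A\cap P|\gg k$. Here $r$ and the implied constants depend only on $m$, and not on $t$. Now take $A'=A\cap P$ in \eqref{big}. For some $\mu=\mu_{ijh}$ we get $\En(P,\mu P)\gg k^3$. Hence some $z\in\F_p$ has $\gg k$ representations in $P+\mu P$, which is to say that
\[ Z=\{a\in P: z-\mu a\in P\} \]
has $|Z|\gg k$.

Put $D=P-P$. Then $|D+Z|\leq3^r|P|\ll|Z|$, so $D$ is covered by $O(1)$ translates of $Z-Z$. Since $\mu(Z-Z)\subseteq D$, the set $\mu D$ is covered by $O(1)$ translates of $D$. By iteration, so are $\mu^2D,\dots,\mu^rD$. Therefore
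\begin{equation}\label{sum}
|D+\mu D+\dots+\mu^rD|\ll(2r+2)^r|P|\ll k .
\end{equation}

Put $H_0=\lfloor p^{0.99/(r+1)}\rfloor$. Call an element of $\F_p$ \emph{special} if it is a root of a non-zero integer polynomial of degree at most $r$ whose coefficients are less than $H_0$ in absolute value. There are $O(p^{0.99})$ special elements. For fixed $t_i\neq t_j$ the map $t_h\mapsto\mu_{ijh}$ is injective. So, after discarding $o(p^{2m})$ tuples, we may assume that no $\mu_{ijh}$ is special.

Let $L$ be the largest of the $L_l$, and $g$ the corresponding $g_l$. Then $L^r\geq|P|\gg k$, and $D$ contains $0,g,\dots,(L-1)g$. Put $H=\min(L,H_0)$. The elements $g(n_0+n_1\mu+\dots+n_r\mu^r)$ with $0\leq n_l<H$ are distinct and lie in the set in \eqref{sum}. Thus
\[ \min\bigl(k^{1+1/r},\,p^{0.99}\bigr)\ll H^{r+1}\ll k . \]
This is impossible if $k_0<k\leq p^{0.98}$ and $k_0$ and $p$ are large enough.
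\end{proof}

\subsection{Large sets}

We first show that, when counting configurations in large sets, the restriction on the multiplier can be ignored.

\begin{lemma}\label{count}
Let $i,j,h$ be distinct positions and $U_1,U_2,U_3\subseteq\F_p$. Let $N$ be the number of $(a,b)\in\F_p^2$ with $a+bt_i\in U_1$, $a+bt_j\in U_2$ and $a+bt_h\in U_3$. Then the number of these that have $b\in B$ is $N/M+O(p^{31/16})$.
\end{lemma}

\begin{proof}
Expand the indicator function of $B$ in the $M$ characters that are trivial on $B$. The principal character contributes $N/M+O(p)$. For any other such character $\chi$, let $\Theta$ be the average over $(a,b)\in\F_p^2$ of
\[ 1_{U_1}(a+bt_i)\,1_{U_2}(a+bt_j)\,1_{U_3}(a+bt_h)\,\chi(b). \]
Shift $(a,b)$ by $c_1(-t_i,1)+c_2(-t_j,1)+c_3(-t_h,1)$ and average over $c\in\F_p^3$. The $l$-th factor does not depend on $c_l$, and the last becomes $\chi(b+c_1+c_2+c_3)$. Three applications of the Cauchy--Schwarz inequality remove the indicator functions and bound $\Theta$ by the Gowers $U^3$ norm of $\chi$ (as in \cite[Section~11.1]{TV}):
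\[ |\Theta|^8\leq p^{-4}\sum_{c\in\F_p^3}\ \sum_{b\in\F_p}\ \prod_{\omega\in\{0,1\}^3}\chi_\omega(b+\omega\cdot c). \]
Here $\chi_\omega$ is $\chi$ or $\bar\chi$ according to the parity of $\omega_1+\omega_2+\omega_3$. For all but $O(p^2)$ choices of $c$ the eight elements $\omega\cdot c$ are distinct, and the inner sum is then $O(\sqrt p)$ by Weil's bound. So $\Theta\ll p^{-1/16}$.
\end{proof}

We also need M.~Rudnev's incidence theorem \cite{Ru}, in the following form. Given $N\leq p^2$ points and $N$ planes in $\F_p^3$, with $p$ odd and at most $\kappa$ of the points on any line, the number of incidences is at most an absolute constant times $N^{3/2}+\kappa N$.

\begin{lemma}\label{energy}
There is an absolute constant $C_0$ such that, if $A\subseteq\F_p$ and $\Lambda\subseteq\F_p^\times$ satisfy $|\Lambda|\leq|A|$ and $|\Lambda||A|^2\leq p^2$, then
\[ \sum_{\mu\in\Lambda}\En(A,\mu A)\leq C_0|\Lambda|^{3/4}|A|^3 . \]
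\end{lemma}

\begin{proof}
The sum counts solutions of $a-a'=\mu(b-b')$ with $a,a',b,b'\in A$ and $\mu\in\Lambda$. By the Cauchy--Schwarz inequality it is at most $(\En(A,A)\,I)^{1/2}\leq(|A|^3I)^{1/2}$, where $I$ counts solutions of $\mu(b-b')=\nu(c-c')$ with $\mu,\nu\in\Lambda$ and $b,b',c,c'\in A$. Now $I$ is the number of incidences between the points $(\mu,c,\mu b')$ and the planes $bz_1-\nu z_2-z_3+\nu c'=0$. There are $|\Lambda||A|^2$ of each. Considering the first coordinate that is not constant on a given line, we see that the line contains at most $|A|$ of the points. So $I$ is at most an absolute constant times $|\Lambda|^{3/2}|A|^3$.
\end{proof}

\begin{lemma}\label{large}
Suppose that $(m-3)/2>(9C_0)^4$. For large $p$ and every admissible $t$, no convex set has $p^{0.98}<|S|\leq p$.
\end{lemma}

\begin{proof}
We assume that $|S\cap X|\geq|S\cap Y|$; in the other case shift all the positions below by one. Let $A$ be the set of values of $S\cap X$, and $A'$ that of $Y\setminus S$. Then $|A|\geq p^{0.98}/2$ and $|A'|\geq p/2$. Note that $p^{31/16}=o(|A|^2)$.

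If $U_3=\F_p$ in Lemma~\ref{count}, then $N=|U_1||U_2|$. So, for each even $i$, there are $|A||A'|/M+O(p^{31/16})$ polygons whose vertex in position $i$ is in $S$ and whose vertex in position $i+1$ is not. By convexity each of the $p(p-1)/M$ polygons has at most one such $i$. Hence $m|A|p/2\leq(1+o(1))p^2$, and
\begin{equation}\label{thin}
|A|\leq 3p/m .
\end{equation}

Now let $j$ be one of the $m-3$ even positions other than $0$ and $\pm2$. There are $(1+o(1))|A|^2/M$ polygons whose vertices in positions $0$ and $j$ are both in $S$. By convexity each of them also has a vertex of $S$ in position $2$ or $-2$. So, by Lemma~\ref{count}, for some $h\in\{2,-2\}$ there are at least $|A|^2/3$ pairs $(a,b)\in\F_p^2$ with
\[ a+bt_0,\quad a+bt_h,\quad a+bt_j\ \in A . \]
The first two of these elements determine $(a,b)$, and the three satisfy the relation \eqref{mu} with $\mu=\mu_{0hj}$. By \eqref{cs}, $\En(A,\mu_{0hj}A)\geq|A|^3/9$.

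One choice of $h$ serves for at least $(m-3)/2$ positions $j$, and for fixed $h$ the elements $\mu_{0hj}$ are distinct. Let $\Lambda$ be the set of these elements. Then $|\Lambda|\leq m\leq|A|$, and $|\Lambda||A|^2\leq9p^2/m\leq p^2$ by \eqref{thin}. Lemma~\ref{energy} gives $|\Lambda|/9\leq C_0|\Lambda|^{3/4}$. So $(m-3)/2\leq|\Lambda|\leq(9C_0)^4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
Choose $m_0\geq9$ with $(m_0-3)/2>(9C_0)^4$. Given an odd $m\geq m_0$, take $k_0$ from Lemma~\ref{medium}, and discard the $o(p^{2m})$ tuples excluded by that lemma and by Lemma~\ref{small}. For large $p$, Lemmas~\ref{medium} and~\ref{large} show that a convex set with at most $p$ vertices has at most $k_0$. Lemma~\ref{small} then gives the result.
\end{proof}

\end{document}
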